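# Over-reaction and phase separation in particle hopping models of traffic

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper examines Nagel's picture of traffic jam dynamics for arbitrary maximum velocity. When only acceleration is noisy, the picture is proved. The fluid limit is a Lighthill–Whitham equation whose explicit flux depends on the initial speed. Critical jams have exponents $\delta=1/2$ and $\eta=0$, and their width has no logarithmic correction. Any amount of over-reaction at braking changes the picture: the front of a large jam broadens linearly in time, and its outflow is strictly smaller. Finally, the Nagel–Schreckenberg model never condenses into a compact jam, for any maximum velocity at least two, any noise strength in $(0,1)$ and any density below one.

## 1. Introduction

The throughput of a congested road depends on how fast cars get out of jams. A simulation model that is to predict this throughput has to contain the right mechanism, and should contain little else. It is therefore useful to know which random ingredients of driving affect the large-scale behavior.

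Nagel [1] proposed the following picture. The outflow of a jam fixes a critical flow. At this flow, the size of a jam performs an unbiased random walk. In a closed system above the critical density, traffic separates into jams and laminar flow. He considered the noise in braking irrelevant for these results, and noted that no fluid-dynamical limit was known for the cruise control models. For maximum velocity above one, the picture rested on simulations and scaling arguments.

This paper proves four results for arbitrary maximum velocity. Without braking noise, Theorem 1 gives the fluid limit and Theorem 2 gives the critical behavior, including amplitudes. Theorem 3 shows that braking noise is relevant, however weak it is. Theorem 4 rules out condensation into a compact jam in the original Nagel–Schreckenberg model. The fluid limit and the exponents in the presence of braking noise are not obtained here.

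Section 2 reviews earlier work. Sections 3 and 4 define the fluid equations and the particle models. Section 5 treats noisy acceleration, and Section 6 adds over-reaction. Consequences (Section 7) and open questions (Section 8) close the paper.

## 2. Historical overview

The stochastic traffic cellular automaton was introduced in [2], and its sources of noise were separated in [3]. Nagel and Paczuski [4] studied the cruise control limit. Their random walk description is exact for maximum velocity one. For higher velocities they predicted the same exponents, with a logarithmic correction to the jam width.

Exact results have concerned models in which a car, once started, moves deterministically. Barlovic, Schadschneider and Schreckenberg [5] solved the single-jam problem for such a slow-to-start rule. For maximum velocity one, Cáceres, Ferrari and Pechersky [6] and Ferrari and Rolla [7] related jams to queues and to coalescing random walks. Section 5 borrows this idea. Shneer and Stolyar [8] proved condensation and fluid limits, also at maximum velocity one. Exponents for the deterministic rule 184 are derived in [9].

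The model of Section 5, with noise in every acceleration step, was used by Nishimura, Cheon and Šeba [10], who observed metastable blocks of equally spaced cars. Such blocks suggest the fluxes below. The difficulty in a proof is that accelerating cars catch up with each other and produce secondary jams.

For the original model, simulations have been read both as phase coexistence [11] and as a smooth crossover [12]. Levine, Ziv, Gray and Mukamel [13] argued against a transition by analogy with a mass transport model. Miedema, de Wijn and Schall [14] gave a criterion for condensation based on the rates at which cars join and leave a jam. Section 6 uses both viewpoints. I know of no earlier proof that condensation is absent for general maximum velocity.

## 3. Fluid-dynamical models

Write $V$ for the maximum velocity, and fix $0<p<1$ and $q=1-p$. For an integer $0\le u<V$, put

$$
\mu_u=\frac{V-pu}{q},\qquad \rho_u=\frac1{1+\mu_u},\qquad
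j_u(\rho)=\min\{V\rho,\;q(1-\rho)+pu\rho\}.
$$

The flux $j_u$ is triangular, with its corner at $\rho_u$. The corresponding Lighthill–Whitham equation is

$$
\partial_t\rho+\partial_x j_u(\rho)=0. \tag{1}
$$

Let $\mathcal N$ count the cars, so that $\rho=-\partial_x\mathcal N$. The entropy solution is given by the Hopf–Lax formula [15]:

$$
\mathcal N(x,t)=\min_{x-Vt\le x'\le x+(q-pu)t}\bigl\{\mathcal N(x',0)+\rho_u(x'-x+Vt)\bigr\}. \tag{2}
$$

## 4. Definitions of particle hopping models

### 4.1 Common rules

Car $n$ has position $x_n$ and speed $v_n\in\{0,\dots,V\}$, and follows car $n-1$. Put $y_n=x_n+n$. The gap of car $n$ is $g_n=y_{n-1}-y_n$. A leading car has infinite gap. All cars are updated in parallel and independently:

- **Intention.** A car with speed $v$ and gap $g$ intends the speed $v^*=\min(v+1,V,g)$.
- **Failure.** If $v^*\ge1$, the car takes $v^*-1$ instead, with probability
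  - $p$ if $v^*>v$ (delayed acceleration),
  - $b$ if $v^*\le v$ and $v^*<V$ (over-reaction),
  - $f$ if $v^*=v=V$ (fluctuation at full speed).
- **Motion.** The car advances by its new speed.

Here $b,f\in[0,1)$. Since $v_n(t)\le g_n(t-1)$, we have

$$
g_n(t)\ge v_{n-1}(t)\qquad(t\ge1). \tag{3}
$$

The initial states used below on the line also satisfy (3).

### 4.2 Three special cases

- The **STCA**, or Nagel–Schreckenberg model, has $b=f=p$.
- Its cruise control limit, the **STCA-CC** of [1], has $b=p$ and $f=0$.
- The model with acceleration noise only, called **STCA-A** here, has $b=f=0$.

For $V=1$ the last two coincide.

Below, $C$ and $c$ denote positive constants that may change from line to line. They depend only on the model and on parameters that have been fixed.

## 5. Noisy acceleration: fluid dynamics and critical exponents

In the STCA-A the update is

$$
v_n(t)=\min\{g_n(t-1),\,V,\,v_n(t-1)+\zeta_n(t)\},
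$$

where the $\zeta_n(t)$ are independent and equal to 1 with probability $q$, and to 0 otherwise.

If all speeds and gaps are at least $u$, they remain so by (3). The variables $y_n(t)-ut+un$ then obey the same rule with $V-u$ in place of $V$. This change of frame reduces both theorems of this section to $u=0$, which is assumed in all proofs.

### 5.1 Walkers, chains and queues

Fix $0<\varepsilon\le\min\{1,p/(3Vq)\}$ and put $\theta=V(1/q-2\varepsilon)$.

A *path* through the nodes $(n,t)$ consists of vertical steps from $(n,t-1)$ to $(n,t)$ and diagonal steps from $(n-1,t-1)$ to $(n,t)$. A vertical step into $(n,t)$ is *successful* if $\zeta_n(t)=1$.

The *walker* from $(k,t)$ is the sequence

$$
D_k=t,\qquad D_j=\min\{s>D_{j-1}:\zeta_j(s)=1\}\quad(j>k).
$$

Its increments are independent geometric variables of mean $1/q$. Walkers preserve their order and coincide once they meet.

Call $(k,t)$ *$A$-regular* if the following hold.

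- **(R1)** Its walker satisfies $|D_j-t-(j-k)/q|\le\varepsilon(j-k)+A$ for all $j\ge k$.
- **(R2)** Every path from $(k,t)$ to a node $(j,s)$ with at most $V$ successful steps satisfies $s-t\le(1/q+\varepsilon)(j-k)+A$.

**Lemma 1.** *A given node fails to be $A$-regular with probability at most $Ce^{-cA}$.*

*Proof.* For (R1), sum a Chernoff bound over $j$.

For (R2), fix $j$ and the number $a_i$ of successful steps made at each car $i=k,\dots,j$. There are at most $(j-k+2)^V$ choices. A path that reaches car $i$ at time $e$ reaches the next car no later than the $(a_i+1)$-th time after $e$ at which $\zeta_i=1$. This time is monotone in $e$. Hence $s-t$ is bounded by a sum of $j-k+1+V$ independent geometric variables. The sum exceeds the bound in (R2) with probability at most $Ce^{-c(j-k+A)}$. Sum over the choices and over $j$. ∎

Every node has a *chain*, which is traced back to time 0 as follows.

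- While the speed is $V$, step back vertically.
- At a node with $v_n(t)<V$ and $v_n(t)=v_n(t-1)+\zeta_n(t)$, step back vertically.
- Otherwise $v_n(t)=g_n(t-1)$, and we step back diagonally. In this case $y_n(t)=y_{n-1}(t-1)$, and $v_n(t)\ge v_{n-1}(t-1)$ by (3).

Read forwards, a chain has a *slow part* followed by vertical steps at speed $V$. On the slow part the speed is below $V$, never decreases, and increases at each successful step. So (R2) applies to it. The value of $y$ is constant on diagonal steps and grows by the current speed on vertical steps.

Define $\psi(n,t)=Vt-y_n(t)-\theta n$.

**Lemma 2.** *Let $(k,t_0)$ be the last node of speed zero on the chain of $(n,t)$. If it satisfies (R2), then $\psi(n,t)\le\psi(k,t_0)+VA$.*

*Proof.* After $(k,t_0)$, the quantity $Vt-y$ grows by $V$ on each of the $n-k$ diagonal steps. It grows by at most $V-1$ on each slow vertical step, and is constant at speed $V$. By (R2) there are at most $(p/q+\varepsilon)(n-k)+A$ slow vertical steps. Finally, $V+(V-1)(p/q+\varepsilon)\le\theta$ by the choice of $\varepsilon$. ∎

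A car is a *member of the queue $z$* if at some time it has $y=z$ and speed zero. A moving car stops only when its gap is zero, and by (3) its leader then stands at the same $y$. So the members of a queue are consecutive cars, beginning with those that stand there at time 0.

Let $D_j(z)$ be the first time at which member $j$ has $y_j>z$. The update rule gives two facts:

- The car behind member $j$ is a member exactly when $y_{j+1}(D_j(z)-1)=z$.
- The departure times $D_j(z)$ follow a walker. If $k$ is the first member, it is the walker from $(k-1,0)$.

A queue without a first member never moves, and its departure times are infinite.

### 5.2 The fluid limit of the STCA-A

**Theorem 1.** *Let $b=f=0$ and $0\le u<V$. Let all cars start with speed $u$ and arbitrary gaps of at least $u$. Then*

$$
\frac1t\Bigl|\,y_n(t)-\min_{0\le\ell\le qt}\{y_{n-\ell}(0)+Vt-\mu_u\ell\}\Bigr|\longrightarrow0
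$$

*in probability as $t\to\infty$, uniformly in $n$ and in the initial positions. Consequently, if the initial densities converge weakly under Euler scaling, then the densities at later times converge weakly in probability to the entropy solution of (1).*

*Proof.* **Lower bound.** By Lemma 1, with probability tending to one all nodes $(k,0)$ with $n-t\le k\le n$ are $\varepsilon t$-regular. The chain of $(n,t)$ starts at some $(n-\ell,0)$, and its slow part lasts at most $\ell/q+2\varepsilon t$. Hence

$$
y_n(t)\ge y_{n-\ell}(0)+V(t-\ell/q)^+-2V\varepsilon t .
$$

If $\ell>qt$, use $y_{n-\ell}(0)\ge y_{n-\lfloor qt\rfloor}(0)$. Since $\varepsilon$ is arbitrary, the lower bound follows.

**Upper bound, step 1: choosing a starting car.** Let $\ell$ attain the minimum and put $m=n-\ell$. We show that, with probability as close to one as desired,

$$
y_n(t)\le y_m(0)+Vt-\theta\ell+O(1). \tag{4}
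$$

This suffices, because $\theta\ell\ge V\ell/q-2V\varepsilon t$.

Put $\Gamma_k=y_k(0)+\theta k$. Call $k\in[m,n]$ a *record* if $\Gamma_k\le\Gamma_j$ for all $j\in[k,n]$. The first record has $\Gamma\le\Gamma_m$, and the last record is $n$. Since $\Gamma_{k+1}\le\Gamma_k+\theta$, the value of $\Gamma$ grows by at most $\theta$ from one record to the next.

Fix a large $K$, and then $R$ so large that $(1-p^K)^R$ is small. If there are fewer than $R$ records, then $\Gamma_n\le\Gamma_m+R\theta$, and (4) follows from $y_n(t)\le y_n(0)+Vt$.

Otherwise, with high probability one of the first $R$ records has $\zeta(1)=\dots=\zeta(K)=0$. Take the first such car. Relabel it as car 0, and translate so that $y_0(0)=0$. The noise of the cars behind it is independent of this choice, and

$$
y_k(0)\ge-\theta k\qquad(0\le k\le n).
$$

For a member $j$ of the queue $z$, put $\Psi(z,j)=VD_j(z)-z-\theta j$. We claim that, with probability tending to one uniformly as $K\to\infty$,

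$$
\text{car } n \text{ belongs to a queue } z\le0 \text{ with } \Psi(z,n)\ge0. \tag{5}
$$

Given (5), and since $\theta n\le Vt$,

$$
y_n(t)\le z+V\bigl(t-D_n(z)+1\bigr)^+\le Vt-\theta n+V .
$$

In the original labels this is (4), with error at most $R\theta+V$.

**Step 2: a likely event.** We require two properties.

1. Every node $(k,s)$ with $k,s\ge0$ satisfies (R1), and for $k\ge1$ also (R2), with $A=(K+k+s)^{1/10}$.
2. For each power of two $i\ge K$, at most $i^{3/4}$ queues have their first member in $[1,i]$ and have at least $\varepsilon qi/8$ members.

By Lemma 1, property 1 fails with probability tending to zero.

For property 2, observe that two queues with a common member release it at different times. Their walkers have therefore not yet met. The walkers from $(k-1,0)$ and $(k,0)$ can be realized as independent walks until they meet. So they stay apart for $w$ further cars with probability at most $C/\sqrt w$.

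Cut $[1,i]$ into a bounded number of intervals of length $w=\lfloor\varepsilon qi/16\rfloor$. The counted queues that start in one interval all contain the car $w$ places behind its end. Their expected number is thus at most $1+C\sqrt w$. By Markov's inequality and a sum over $i$, property 2 fails with probability $O(K^{-1/4})$.

Assume both properties. Let $k\le n$ be a member of a queue $z<0$. Its first member has label at least 1, so (R1) gives $D_k(z)\le C(K+k)$. Thus the nodes $(k,s)$ with $s\le D_k(z)$ have $A\le C(K+k)^{1/10}$. Moreover $-z\le\theta k$, so

$$
\Psi(z,k)\le VD_k(z)\le V(1/q+\varepsilon)\,\#\{\text{members of }z\}+V(K+k)^{1/10}. \tag{6}
$$

**Step 3: following the queues.** Start with $(z_1,k_1)=(0,0)$. Given $(z_a,k_a)$, let $j_a$ be the first car behind $k_a$ that is not a member of $z_a$. Stop if $j_a>n$.

Otherwise put $D=D_{j_a-1}(z_a)$, so that $y_{j_a}(D-1)<z_a$. Let $(k_{a+1},t_0)$ be the last node of speed zero on the chain of $(j_a,D-1)$, and let $z_{a+1}$ be the value of $y$ there. Then $z_{a+1}<z_a$ and $1\le k_{a+1}\le j_a$. In particular the queues are distinct, and the procedure stops.

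Along a queue, (R1) gives

$$
\Psi(z_a,j)\ge\Psi(z_a,k_a)+V\varepsilon(j-k_a)-VA. \tag{7}
$$

For $a=1$ we compare with the walker from $(0,K)$, and (7) holds with $VK$ in place of $\Psi(z_1,k_1)$. At a change of queue, Lemma 2 gives

$$
\begin{aligned}
\Psi(z_{a+1},k_{a+1})&\ge\psi(k_{a+1},t_0)+V\\
&\ge\psi(j_a,D-1)+V-VA\\
&\ge\Psi(z_a,j_a-1)-\theta-VA .
\end{aligned}
$$

Put $M_a=K+\max(j_1,\dots,j_a)$. Since $k_{i+1}\le j_i$, we have $M_a\le K+\sum_{i\le a}(j_i-k_i)$. Adding the preceding inequalities yields

$$
\Psi(z_{a+1},k_{a+1})\ge V\varepsilon M_a-CaM_a^{1/10}. \tag{8}
$$

We show by induction that $a\le6M_a^{3/4}$. This is clear for $a=1$. If it holds for $a$ and $K$ is large, then (8) is at least $V\varepsilon M_a/2$. By (6), the queue $z_{a+1}$ has at least $\varepsilon qM_a/4$ members. It is therefore counted in property 2, at the smallest power of two $i\ge M_a$.

The queues $z_2,\dots,z_a$ were counted in the same way at earlier stages. Summing $i^{3/4}$ over the powers of two below $2M_a$ gives $a+1\le6M_a^{3/4}$, which continues the induction.

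At the last stage, car $n$ is a member of the current queue $z_a$. By (7), either $a=1$ and $\Psi(z_1,n)\ge VK-VA$, or

$$
\Psi(z_a,n)\ge V\varepsilon M_{a-1}/2-CM_{a-1}^{1/10}.
$$

Both bounds are nonnegative for large $K$. This proves (5).

**The density.** Put $\mathcal N(x,t)=\min\{n:x_n(t)\le x\}$. This function is monotone in $x$ and changes by at most one per site. Inverting the formula just proved gives

$$
\mathcal N(x,t)=\min_{0\le\ell\le qt}\bigl\{\ell+\mathcal N(x-Vt+\ell/\rho_u,\,0)\bigr\}+o(t)
$$

in probability. With $x'=x-Vt+\ell/\rho_u$, this is (2). ∎

The same microscopic rule therefore has $V$ different fluid limits, selected by the initial speed. No single relation between flow and density describes it. For $u=0$, a stretch of density one in surroundings of density $\rho_0$ travels at speed $-q$ and keeps its length. This is phase separation as envisaged in [1].

### 5.3 Critical exponents of the STCA-A

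Let car 0 have a free road and speed $u<V$. Let cars $1,2,\dots$ have speed $V$ and independent, identically distributed gaps $g\ge V$, with mean $\mu$ and a finite exponential moment.

Let $n(t)$ be the number of cars with speed below $V$, and $w(t)$ the length of the stretch they span. Put $P_{\rm surv}(t)=P(n(t)>0)$. By (3), a jam that has dissolved never returns.

**Theorem 2.** *Let $b=f=0$. The jam survives forever with positive probability if and only if $\mu<\mu_u$. For $\mu=\mu_u$, put $\sigma^2=(V-u)^2p/q^2+\operatorname{Var}g$. There is a constant $U\in(0,\infty)$ such that*

$$
P_{\rm surv}(t)\sim U\sqrt{\frac{2}{\pi\sigma^2qt}},\qquad
\langle n(t)\rangle\to\frac{qU}{V-u},\qquad
\langle w(t)\rangle_{\rm surv}\sim\frac{(1+u)q\sigma}{V-u}\sqrt{\frac{\pi qt}{2}} .
$$

*Moreover, $w(t)=(1+u)n(t)+O(\log t)$ outside an event of probability $O(t^{-3})$.*

*Proof.* **The queue.** Write $y_k(0)=-S_k$, with $S_0=0$. The chain of any node with speed below $V$ starts at $(0,0)$, so $y\ge0$ at that node. Hence car $k\ge1$ first reaches $y\ge0$ at time $a_k=\lceil S_k/V\rceil$, and the only queue is $z=0$.

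Let $D$ be the walker from $(-1,0)$, and put

$$
W_k=VD_{k-1}-S_k,\qquad \kappa=\min\{k\ge1:W_k<V\}.
$$

The condition $a_k\le D_{k-1}-1$ is equivalent to $W_k\ge V$. So the members of the queue are the cars $k<\kappa$, and standing cars exist exactly at the times before $T=D_{\kappa-1}$.

The sequence $W$ is a random walk with drift $V/q-\mu$ and variance $\sigma^2$ per step. Its steps are unbounded above. If the drift is positive, then $P(\kappa=\infty)>0$. From now on assume $\mu\ge V/q$, so that $T<\infty$ almost surely.

**Secondary jams.** Let $\tau_k$ be the first time at which $y_k>0$. It is strictly increasing in $k$. It equals $D_k$ for $k<\kappa$, and $a_k$ or $a_k+1$ for $k\ge\kappa$.

Take $A=C\log t$. Outside an event of probability $O(t^{-3})$, all nodes in $[0,t]^2$ are $A$-regular and

$$
\tau_n-\tau_k\ge(1/q-\varepsilon)(n-k)-O(A)\qquad(0\le k\le n\le t). \tag{9}
$$

To obtain (9), split the range at $\kappa$ and apply Chernoff bounds to $D$ and $S$.

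Consider a car $n$ with $0<v_n(t)<V$, other than a member that is just arriving at the queue. Then $n\le t$, $\tau_n\le t+1$ and $Vt-y_n(t)\ge V(\tau_n-1)$. The last node $(k,t_0)$ of speed zero on its chain has $k<\kappa$ and $t_0<\tau_k$. Lemma 2 gives

$$
\tau_n-\tau_k\le(1/q-2\varepsilon)(n-k)+A .
$$

Together with (9), this forces $n-k=O(A)$. By (R2), $t-t_0=O(A)$. Therefore

$$
t\le\min(\tau_n,T)+O(\log t). \tag{10}
$$

So survival at time $t$ requires $T>t-O(\log t)$, and $P_{\rm surv}(t)\to0$.

By (10), all slow moving cars, except for at most one arriving member, passed $y=0$ within $O(\log t)$ steps of time $t$. If $n_0(t)$ counts the standing cars, then $n(t)$ and $w(t)$ both equal $n_0(t)+O(\log t)$. Undoing the change of frame gives the factor $1+u$ in the width.

**Asymptotics.** Let $\mu=V/q$. We use the following first-passage theorem [16]. For a centered walk of variance $\sigma^2$ with $P(\kappa>k)>0$ for all $k$, the limit $U=\lim_kE[W_k;\kappa>k]$ lies in $(0,\infty)$, and

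$$
P(\kappa>k)\sim U\sqrt{2/(\pi\sigma^2k)} .
$$

Put $k=\lfloor qt\rfloor$ and $\Delta=\lceil t^{0.6}\rceil$. Outside a further event of probability $O(t^{-3})$, the increments of $D$ and $S$ over every interval of length $\ell$ in $[0,3t]$ lie within $\sqrt\ell\log^2t$ of their means. Then $\kappa>k+\Delta$ implies survival at time $t$, and survival implies $\kappa>k-\Delta$. This gives the formula for $P_{\rm surv}$.

If $\kappa>k+\Delta$, the numbers of arrivals and departures by time $t$ are $k+q(t-S_k/V)$ and $k+q(t-D_k)$, up to $O(t^{0.4})$. Their difference is $qW_k/V+O(t^{0.4})$. If $k-\Delta<\kappa\le k+\Delta$, then $W_k$ and $n_0(t)$ are both $O(t^{0.4})$. Hence

$$
n(t)=\frac qV\,W_k\mathbf 1_{\{\kappa>k\}}+O(t^{0.4})\,\mathbf 1_{\{\kappa>k-\Delta\}} .
$$

The expectation tends to $qU/V$. The exceptional events contribute nothing, because $n(t)$ and $w(t)$ are always $O(t)$ and $EW_k^2=O(t)$. Dividing by $P_{\rm surv}$ gives the conditional width. ∎

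## 6. Jam dynamics with over-reaction

From now on $V\ge2$ and $b>0$.

### 6.1 Blocks and holes

Number the empty sites, or *holes*, in the driving direction. They keep their order. *Block $i$* consists of the $m_i\ge0$ cars between holes $i-1$ and $i$, and its front car is its *head*.

Let $h_i(t)$ count the cars that have crossed hole $i$, with additive constants chosen so that $h_{i-1}-h_i=m_i$. Each $h_i$ grows by 0 or 1 per step. On a ring with $L$ sites, $N$ cars and $H=L-N$ holes, we have $h_{i+H}=h_i-N$.

Call block $i$ a *compact jam* if $m_i\ge2$. By (3), its head then has speed zero. Hole $i$ is therefore crossed with probability exactly $q$, independently for different compact jams.

Fix an integer $\lambda\ge2$. On a ring, require also $\lambda>N/H$ and $H\ge3$. Define

$$
\Phi_k=\min_{i\ge k}(h_i+\lambda i),\qquad \nu=\lambda+2,\qquad \gamma_0=pq\,\bigl(q\min(p,b)\bigr)^{\lambda+1}.
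$$

On a ring the minimizers lie in $[k,k+H)$. The next lemma shows that $\Phi_k$ grows more slowly than a compact jam discharges.

**Lemma 3.** *From any state satisfying (3), the expected increase of $\Phi_k$ during $\nu$ steps, stopped when block $k$ is no longer a compact jam, is at most $q\nu-\gamma_0$.*

*Proof.* A minimizer $i>k$ has $m_i\ge\lambda$, as comparison with $i-1$ shows. So before the stopping time, every minimizer belongs to a compact jam.

The minimum grows by one if all minimizing holes are crossed, and otherwise stays fixed. Its expected increment is thus at most $q$. The increment is at most $q^2=q-pq$ in expectation when there is a tie, and it is zero after stopping. It suffices to show that a tie or the stopping time occurs within $\lambda+1$ steps, with probability at least $(q\min(p,b))^{\lambda+1}$.

Suppose $i$ is the unique minimizer. Differences between the $h$'s change by at most one per step. So until a tie or the stopping time occurs, $i$ remains the unique minimizer, block $i$ is a compact jam, and $m_{i+1}<\lambda$.

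Prescribe that the head of block $i$ moves in each of the next $\lambda+1$ steps. Prescribe also that the head of block $i+1$ fails in every step from the second on.

After the first step, block $i+1$ is occupied and its head has speed 0 or 1. There are two cases.

- If this head has speed 0 or gap 1, it stands in the second step.
- Otherwise it intends speed 2, fails, and moves into block $i+2$. The new head of block $i+1$ then has speed 1 and gap 1. It over-reacts and stands in the third step.

In both cases block $i+1$ gains a car in every step from the third on. It holds at least $\lambda$ cars after step $\lambda+1$, so a tie or the stopping time must have occurred. Each prescribed failure has probability $p$ or $b$, which gives the required bound. ∎

Put $\gamma=\gamma_0/(2\nu)$. Apply Azuma's inequality to successive periods of $\nu$ steps. For $s\ge1$ this gives

$$
P\bigl(m_k\ge2\text{ throughout }[s,s+\tau],\ \ \Phi_k(s+\tau)-\Phi_k(s)>(q-\gamma)\tau\bigr)\le Ce^{-c\tau}. \tag{11}
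$$

### 6.2 The STCA-CC and other models with over-reaction

A *megajam* is the initial state in which all negative sites hold standing cars and all other sites are empty. In the STCA-A, no car that leaves a megajam ever stops again. By Theorem 1 its outflow is $qV/(q+V)$.

**Theorem 3.** *Let $V\ge2$ and $b>0$, and let $f$ be arbitrary.*

*(a) Start from a megajam. There is $\gamma>0$, depending only on $p$ and $b$, such that almost surely:*

- *for all large $t$, at least $\gamma t/2$ cars have left the megajam but are not ahead of the foremost standing car;*
- *the upper limit of the mean flow through the origin is at most*

$$
\Bigl(\frac1{q-\gamma}+\frac1V\Bigr)^{-1}<\frac{qV}{q+V}.
$$

*(b) Fix $\rho^*<1$ and consider rings of density at most $\rho^*$. There are $C,c>0$ such that, for any initial state and any $s\ge1$, the probability that some compact jam persists throughout $[s,s+CL]$ is at most $Ce^{-cL}$.*

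*Proof.* (a) Take $\lambda=2$. Let the megajam be block 0, with $x_n(0)=-n$ for $n\ge1$ and $h_i(0)=0$ for $i\ge0$. Then $y_n$ is the number of holes that car $n$ has crossed.

Almost surely $h_0(t)/t\to q$. By (11) and the Borel–Cantelli lemma, $\Phi_0(t)\le(q-\gamma)t+O(1)$. For the minimizer $i$, blocks $1,\dots,i$ therefore hold $h_0-h_i\ge\gamma t-o(t)$ cars. The head of block $i$ is standing, which proves the first claim.

Put $n=\Phi_0(t)+1$. Car $n-2i=h_i(t)+1$ has $y\le i$ at time $t$. Since $y_{k+1}(s+1)\le y_k(s)$, we obtain $y_n(t+2i)\le i$. Car $n$ reaches the origin when $y_n\ge n$, which happens no earlier than

$$
t+2i+(n-i)/V\ge t+n/V .
$$

Every positive integer $n$ arises in this way, with $t\ge n/(q-\gamma)-O(1)$. This proves the bound on the flow.

(b) Fix $\lambda\ge2$ with $\lambda>\rho^*/(1-\rho^*)$, and put

$$
X_k=h_k+\lambda k-\Phi_k .
$$

Always $0\le X_k\le N$. Suppose block $k$ is a compact jam for $\tau$ steps. Outside an event of probability $Ce^{-c\tau}$, the value of $h_k$ grows by at least $(q-\gamma/2)\tau$, while $\Phi_k$ grows by at most $(q-\gamma)\tau$. Then $X_k$ grows by at least $\gamma\tau/2$. This is impossible for $\tau>2L/\gamma$. Sum over the blocks. ∎

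### 6.3 The STCA

Theorem 3 limits the lifetime of a single compact jam. It leaves open the possibility that large jams form repeatedly, or that many smaller ones make up a macroscopic region of density near one. In the STCA both can be excluded.

**Theorem 4.** *Let $b=f=p$, $V\ge2$ and $\rho^*<1$. For every $\xi\in(0,1)$ there are $\varepsilon,C,c>0$ with the following property. On any sufficiently large ring of density at most $\rho^*$, from any initial state and at any time $t\ge CL$:*

*(a) with probability at least $1-Ce^{-cL}$, every stretch of at least $\xi L$ sites has density at most $1-\varepsilon$;*

*(b) with probability at least $1-C/L$, no compact jam has more than $C\sqrt{L\log L}$ cars.*

*In particular, both statements hold in every stationary state.*

*Proof.* To enter an occupied block, a car must travel its entire gap, and so must not fail. In the STCA this gives

$$
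m_{i+1}\ge1\quad\Longrightarrow\quad\text{hole } i \text{ is crossed with probability at most } q. \tag{12}
$$

(a) Take $\lambda$ and $X_k$ as in the proof of Theorem 3(b). Put $\omega=\xi/8$ and $\beta=\omega\gamma_0/(8\nu^2)$. For a large $\Lambda$, to be chosen below, define

$$
F_{ik}=m_{i+1}+\dots+m_k-\Lambda(k-i)-\omega X_k,\qquad
Z=\sum_{k=1}^{H}\sum_{i<k}e^{\beta F_{ik}} .
$$

For $\Lambda\ge\lambda+1$ the sum converges, and $Z\le CLe^{\beta N}$ in every state. We derive an exponential drift inequality for $Z$, in the manner of [17]. In $\nu$ steps, each $F_{ik}$ changes by at most $2\nu$.

Call a pair $(i,k)$ *good* if $m_{i+1}\ge\nu+2$ and $m_k\ge\nu+2$. Both blocks then remain compact jams for $\nu$ steps. Write $\Delta$ for the change over these steps. By (12) and Lemma 3,

$$
E\,\Delta h_i\le q\nu,\qquad E\,\Delta h_k=q\nu,\qquad E\,\Delta X_k\ge\gamma_0 .
$$

Hence $E\,\Delta F_{ik}\le-\omega\gamma_0$. Using $e^x\le1+x+x^2$ for $|x|\le1$, we get

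$$
Ee^{\beta\Delta F_{ik}}\le1-\alpha,\qquad \alpha=\beta\omega\gamma_0/2 .
$$

Now let $(i,k)$ be a pair that is not good. If $k=i+1$, then $F_{ik}\le0$ for large $\Lambda$. If $k>i+1$, remove an end block that holds at most $\nu+1$ cars. Since $X_{k-1}\le X_k+m_k$, this gives

$$
F_{ik}\le\max(F_{i+1,k},F_{i,k-1})+2\nu+2-\Lambda .
$$

These pairs therefore contribute at most $H+2e^{\beta(2\nu+2-\Lambda)}Z$ to $Z$. In $\nu$ steps their contribution grows by a factor of at most $e$. For $\Lambda$ large enough we conclude that

$$
E\bigl[Z(t+\nu)\mid\text{state at time }t\bigr]\le(1-\alpha/2)Z(t)+eH .
$$

Iteration gives $EZ(t)\le CL$ for $t\ge CL$. By Markov's inequality, all $F_{ik}$ are at most $\omega L$ outside an event of probability $Ce^{-cL}$. Since $X_k\le L$, any $r$ consecutive blocks then hold at most $\Lambda r+2\omega L$ cars.

Put $\varepsilon=1/(4\Lambda+4)$. A stretch of $\ell\ge\xi L$ sites with fewer than $\varepsilon\ell$ holes meets at most $\varepsilon\ell+1$ blocks. It would satisfy

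$$
(1-\varepsilon)\ell\le\Lambda(\varepsilon\ell+1)+\ell/4 ,
$$

which implies $\ell\le2\Lambda$. This is false for large $L$.

(b) By (12), $m_k$ is a supermartingale with increments in $\{-1,0,1\}$ as long as block $k$ is a compact jam. By Theorem 3(b), outside an event of probability $Ce^{-cL}$, every compact jam present at time $t$ formed within the last $\tau=CL$ steps. It had two cars when it formed.

Apply Azuma's inequality, and sum over the blocks and the times of formation. The probability that some jam has grown by $M$ cars is at most $L\tau e^{-M^2/(2\tau)}$. Take $M$ to be a large multiple of $\sqrt{L\log L}$. ∎

## 7. Consequences for traffic simulation models

First, noisy acceleration alone is enough to produce a critical flow, bistability and the random walk exponents, at every maximum velocity. The STCA-A is thus a minimal model for these effects. Its critical flows are explicit and can serve to calibrate a simulation.

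Second, the statement in [1] that braking noise is irrelevant needs qualification. Without it, the predicted logarithmic correction to the jam width is absent. With it, in any amount, the outflow drops and the stop-and-go zone ahead of a large jam grows linearly in time. A model without over-reaction overestimates the flow out of a queue.

Third, the excess density on a closed road is never stored in a macroscopic compact jam in the STCA. Bumper-to-bumper jams whose length is proportional to the system size can only be transient or finite-size effects.

## 8. Some open questions

What are the fluid limit and the critical exponents for general $V$ when $b>0$? The proofs in Section 5 rely on speeds never decreasing along a chain, and over-reaction destroys this property.

Can two phases of intermediate density coexist in the STCA? Theorem 4 excludes a jam phase whose density approaches one. It does not exclude every kind of coexistence, and its bound on the longest jam is probably far from sharp.

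Does Theorem 4 hold in the cruise control limit? There, a car with speed and gap both equal to $V$ joins a jam without any noise, so (12) fails. Theorem 3 applies to this model, but controls only the lifetime of compact jams and not their size.
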